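\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ess}{\mathcal E}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\oX}{\overline X}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\RP}{\mathrm{RP}}
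\newcommand{\init}{\operatorname{init}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title[Tangent cones and multiplicities of Schubert varieties]{Tangent cones and multiplicities of Schubert varieties with multiplicity-free Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Yong computed the Hilbert--Samuel multiplicities of a Schubert variety $X_w$ when $w$ is covexillary, that is, when the Stanley symmetric function $F_{w_0w}$ is one Schur function. We treat all $w$ for which it is a sum of distinct Schur functions. In any characteristic, every tangent cone of such an $X_w$ is reduced and Cohen--Macaulay. It degenerates to a union of matrix Schubert varieties, and then to the Stanley--Reisner scheme of a Cohen--Macaulay complex. This gives the Hilbert series and a positive pipe dream rule for multiplicity. For a subclass that is still exponentially larger than the covexillary class, we put the rule in closed form and show that it is independent of characteristic.
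\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X_w$, for $w\in S_n$, be a Schubert variety in the variety of complete flags in $\kk^n$, where $\kk$ is any algebraically closed field. Its torus fixed points are the $e_v$ with $v\le w$. The {\bf tangent cone} at $e_v$ is the spectrum of the associated graded ring $\mathrm{gr}\,\mathcal O_{e_v,X_w}$, and its degree is the {\bf multiplicity} $\mult_{e_v}(X_w)$.

L.~Li and A.~Yong \cite{LY} determined these multiplicities when $w$ is {\bf covexillary}, i.e., $3412$-avoiding. They degenerate the tangent cone to the Stanley--Reisner scheme of a shellable ball or sphere. Its facets are pipe dreams for one auxiliary permutation, found by sliding the essential boxes of $w$ along diagonals.

By \cite{Stanley}, $w$ is covexillary if and only if the Stanley symmetric function $F_{w_0w}$ is a single Schur function. Call $w$ {\bf multiplicity-free} if all Schur coefficients of $F_{w_0w}$ are $0$ or $1$. Our main result, Theorem~\ref{thm:main}, needs only this weaker hypothesis. It shows that every tangent cone of $X_w$ is reduced and Cohen--Macaulay, gives its equations, and degenerates it to a Cohen--Macaulay Stanley--Reisner scheme. The auxiliary permutation of \cite{LY} is replaced by a set $\Theta$ of permutations, and
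\[\mult_{e_v}(X_w)=\sum_{\theta\in\Theta}\#\{\text{reduced pipe dreams for }\theta\}.\]
In particular, the Cohen--Macaulayness and $h$-polynomial nonnegativity conjectures of \cite{LY2} hold for multiplicity-free $w$.

In general, $\Theta$ is found by row reducing some $0/1$ matrices and then compressing a set system. Theorem~\ref{thm:closed} replaces this procedure by explicit rank inequalities when $w$ is \emph{nearly covexillary}, meaning that each essential box lies strictly southwest or strictly northeast of at most one other. For large $n$ there are more than $9.2^n$ such permutations, against $9^{n+o(n)}$ covexillary ones. For them the Hilbert series is independent of characteristic, which answers the last problem of \cite[Section~8]{LY} in this range.

The idea is to work in the Grassmannian $\Gr(n,2n)$. There, passing to a tangent cone is a limit under a one-parameter subgroup, and $X_w$ gives rise to a subvariety of class $F_{w_0w}$. When this class is multiplicity-free, a theorem of M.~Brion controls all limits of translates of the subvariety at once.

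In the covexillary case we recover the multiplicity rule of \cite{LY}, with a shellable ball or sphere as the limit. In general we prove only that the complex is Cohen--Macaulay, and our degenerations use row and column operations where \cite{LY} needs only row and column permutations.

\subsection{Some related work}
D.~Anderson, T.~Ikeda, M.~Jeon and R.~Kawago \cite{AIJK} reproved the rule of \cite{LY} and extended it to vexillary elements of the other classical types. They use a direct sum embedding to identify a covexillary Schubert variety locally, up to affine factors, with a Schubert variety in $\Gr(n,2n)$. This is the closest precedent for our approach. The subvarieties of $\Gr(n,2n)$ that we need are the graph Schubert varieties of A.~Knutson, T.~Lam and D.~Speyer \cite{KLS}.

Other multiplicity formulae apply when the Kazhdan--Lusztig ideal is homogeneous \cite{WY}, for instance when $w_0v$ avoids $321$, or when $e_v$ is a cominuscule point \cite{GK}. In those cases, as in the covexillary one, the singularity is a cone. This fails in our class: Example~\ref{exa:34512} has a reducible tangent cone. Permutations with multiplicity-free Stanley symmetric functions were studied by S.~Billey and B.~Pawlowski \cite{BP}.

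Section~3 adapts to flag varieties an argument familiar for products of projective spaces, where a unique Borel-fixed point governs a whole Hilbert scheme \cite{CS,CDG}. Compression of set systems goes back to \cite{EKR}; its interpretation as a flat limit in a Grassmannian appears in \cite{Knutson:shift}. Lemma~\ref{lemma:layers} is due to K.~Friedl, G.~Heged\H{u}s and L.~R\'onyai \cite{HR,FHR}.

\subsection{Organization and summary of results}
Section~2 fixes conventions. Section~3 treats limits of multiplicity-free subvarieties (Theorem~\ref{thm:limits}). The degeneration theorem (Theorem~\ref{thm:main}) is stated in Section~4, and the closed formula (Theorem~\ref{thm:closed}) in Section~5. Both are proved in Section~6. Section~7 contains a further application and two problems.

\section{Preliminaries}

\subsection{Matrix Schubert varieties and tangent cones}
Write $[n]=\{1,\dots,n\}$. Let $M_n$ be the space of $n\times n$ matrices, with coordinate ring $\kk[{\bf z}]=\kk[z_{ij}]$. As in \cite{LY}, rows are numbered from the bottom. For $\theta\in S_n$, let $\dot\theta$ be the permutation matrix with $1$'s in the cells $(i,\theta(i))$, and put
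\[r_\theta(a,b)=\#\{i\le a:\theta(i)\le b\}\qquad(a,b\ge0).\]
The {\bf matrix Schubert variety} $\oX_\theta$ consists of the matrices whose $[a]\times[b]$ submatrix has rank at most $r_\theta(a,b)$ for all $a,b$. Let $\cB\subseteq GL_n\times GL_n$ be the Borel subgroup that rescales rows and columns and adds them to rows and columns of larger index. By \cite{Fulton}, $\oX_\theta$ is the closure of $\cB\cdot\dot\theta$, has codimension $\ell(\theta)$, and is defined by the rank conditions at the {\bf essential set}
\[\Ess(\theta)=\{(a,b):\theta(a)>b\ge\theta(a+1),\ \ \theta^{-1}(b)>a\ge\theta^{-1}(b+1)\}.\]
We regard $S_n$ as a subgroup of $S_\infty$; enlarging the matrices multiplies $\oX_\theta$ by an affine space. Any $\theta\in S_\infty$ with $\Ess(\theta)\subseteq[n]^2$ defines a subvariety $\oX_\theta\subseteq M_n$, and these are all the irreducible closed $\cB$-stable subsets of $M_n$ \cite[Chapter~15]{MS}.

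Throughout, $v\le w$ are in $S_n$, and
\[\sigma=w^{-1}w_0,\qquad \tau=v^{-1}w_0.\]
Then $\oX_\sigma\cap GL_n$ is the preimage of $X_w$ in $GL_n$, the matrix $\dot\tau$ lies over $e_v$, and $\Ess(\sigma)$ is the essential set of $w$ in the sense of \cite{LY}.

Let $T_{v,w}$ be the ideal of the tangent cone of the Kazhdan--Lusztig variety $\mathcal N_{v,w}$ \cite[Sections~2--3]{LY}. It involves the variables $z_{ij}$ with $j<\tau(i)$ and $i<\tau^{-1}(j)$. Near $\dot\tau$, the variety $\oX_\sigma$ is the product of $\mathcal N_{v,w}$ with the orbit $\cB\cdot\dot\tau$, whose tangent space is spanned by the other coordinate directions. Hence
\begin{equation}\label{eqn:cone}
\mathcal C_{v,w}=\operatorname{Spec}\big(\kk[{\bf z}]/T_{v,w}\kk[{\bf z}]\big)
\end{equation}
is the tangent cone of $\oX_\sigma$ at $\dot\tau$. It is the tangent cone of $X_w$ at $e_v$ times an affine space of dimension $\binom{n+1}2$.

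\subsection{Graph Schubert varieties}
Give $\kk^{2n}$ a basis $c_1,\dots,c_n,d_1,\dots,d_n$. We view $M_n$ as an open subset of $\Gr(n,2n)$ by sending $g$ to the span $\Gamma(g)$ of the vectors $c_j+\sum_ig_{ij}d_i$. Up to sign, the Pl\"ucker coordinates restrict to the minors $[I|J]$ of all sizes, including $[\emptyset|\emptyset]=1$. Setting
\[V_{(a,b)}=\langle c_1,\dots,c_b,d_{a+1},\dots,d_n\rangle,\]
we have $\dim(\Gamma(g)\cap V_{(a,b)})=b-\operatorname{rank}g_{[a]\times[b]}$.

The {\bf graph Schubert variety} $Z_\sigma$ is the closure of $\oX_\sigma$ in $\Gr(n,2n)$.

\begin{theorem}[{\cite[Section~6 and Theorem~7.1]{KLS}}; see also \cite{Pawlowski}]\label{thm:KLS}
Up to conjugating all partitions, the Schubert coefficients of $[Z_\sigma]$ are the Schur coefficients of $F_{w_0w}$.
\end{theorem}

This holds over any $\kk$, since $Z_\sigma$ is a positroid variety and hence the birational image of a Richardson variety \cite{KLS,KLS2}.

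For $A,C\subseteq[n]$ and a minor $[I|J]$, define
\[\rho_{A,C}(I,J)=|I\cap A|+|J\cap C|-|I|,\qquad \rho_{(a,b)}=\rho_{[a],[b]}.\]

\begin{lemma}\label{lemma:vanish}
For a permutation $\theta$, the following are equivalent: {\rm(i)} $[I|J]$ vanishes on $\oX_\theta$; {\rm(ii)} $\rho_{(a,b)}(I,J)>r_\theta(a,b)$ for some $(a,b)$; {\rm(iii)} this inequality holds for some $(a,b)\in\Ess(\theta)$.
\end{lemma}
\begin{proof}
Enlarging $n$, assume $\theta\in S_n$. The graph of a generic element of $\cB\cdot\dot\theta$ is spanned by $n$ generic vectors, one from each $V_{(i-1,\theta(i))}$. The minor $[I|J]$ corresponds to the coordinates $\{c_j:j\notin J\}\cup\{d_i:i\in I\}$. A sum of subspaces $V_{(i-1,\theta(i))}$ is some $V_{(a,b)}$, and $V_{(a,b)}$ contains $b-r_\theta(a,b)$ of the generic vectors and $b-\rho_{(a,b)}(I,J)$ of those coordinates. So (i) and (ii) are equivalent by Hall's marriage theorem.

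Among the $(a,b)$ satisfying (ii), choose one maximizing $a+b-2r_\theta(a,b)$. Necessarily $0<a,b<n$. If $\theta(a)\le b$, then $(a-1,b)$ would be a better choice. If $\theta(a+1)>b$, then $(a+1,b)$ would be. The same applies to columns, so $(a,b)$ is essential.
\end{proof}

\subsection{Pipe dreams}
Read a finite set of cells $(i,j)$ by increasing $i$, and within a row by decreasing $j$, recording $s_{i+j-1}$ for each cell. The set is a {\bf reduced pipe dream} for $\theta$ if this gives a reduced word for $\theta$. Let $\RP(\theta)$ be the set of these. For a set $\Theta$ of permutations of equal length with essential sets in $[n]^2$, let $\Delta_\Theta$ be the simplicial complex on $[n]^2$ whose facets are the complements of the members of $\bigcup_{\theta\in\Theta}\RP(\theta)$.

\begin{lemma}[{\cite{KM}, \cite[Section~7]{Knutson:frob}}]\label{lemma:union}
Fix a term order that selects from each minor the term matching increasing row indices with decreasing column indices. The initial ideal of the reduced union $\bigcup_{\theta\in\Theta}\oX_\theta$ is the Stanley--Reisner ideal of $\Delta_\Theta$.
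\end{lemma}
\begin{proof}
For one permutation this is \cite[Theorem~B]{KM}. We recall how the general case follows. Work in $M_N$ with $\Theta\subseteq S_N$, let $I_\theta$ be the ideal of $\oX_\theta$, and put $J_\theta=\init I_\theta$. A monomial lies outside $J_\theta$ exactly when $\theta$ is below the Demazure product of the word of the cells with $i+j\le N$ outside its support \cite{KM:subword}. For an upper set $\cU$ in Bruhat order, put $I_\cU=\bigcap_{\theta\in\cU}I_\theta$ and $J_\cU=\bigcap_{\theta\in\cU}J_\theta$. Clearly $\init I_\cU\subseteq J_\cU$. We prove equality by induction on $|\cU|$. Let $\theta\in\cU$ be minimal, $\cU'=\cU\setminus\{\theta\}$ and $\cU''=\{\eta:\eta>\theta\}$. Then
\[J_{\cU''}=J_{\cU'}+J_\theta\subseteq\init(I_{\cU'}+I_\theta)\subseteq\init I_{\cU''}=J_{\cU''}.\]
Thus the two sums have the same Hilbert function, and so do the intersections $I_\cU$ and $J_\cU$.
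\end{proof}

\section{Flat limits of multiplicity-free subvarieties}

An irreducible subvariety $Z$ of a flag variety $G/P$ is {\bf multiplicity-free} if its class is a sum of distinct Schubert classes. Let $Z^\flat$ be the reduced union of the corresponding Schubert varieties, taken with respect to a Borel subgroup $B\subseteq G$.

\begin{theorem}[{Brion \cite[Theorem~1]{Brion}}]\label{thm:Brion}
In any characteristic, a multiplicity-free subvariety $Z$ degenerates flatly in $G/P$ to $Z^\flat$, and $Z^\flat$ is Cohen--Macaulay.
\end{theorem}

Let $\cH(Z)$ be the closure of the $G$-orbit of $Z$ in the Hilbert scheme of $G/P$. It is projective, and it contains every flat limit of translates of any of its members. For a subscheme $Z'$ of a Grassmannian, let $\Lambda(Z')$ be the space of linear forms in the Pl\"ucker coordinates that vanish on $Z'$.

\begin{theorem}\label{thm:limits}
Let $Z\subseteq G/P$ be multiplicity-free.
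\begin{itemize}
\item[(I)] Every $Z'\in\cH(Z)$ is reduced, equidimensional and Cohen--Macaulay.
\item[(II)] If $G/P$ is cominuscule, then every tangent cone of $Z$ is reduced and Cohen--Macaulay.
\item[(III)] If $G/P$ is a Grassmannian, then $\Lambda(Z')$ generates the homogeneous ideal of $Z'$ for every $Z'\in\cH(Z)$. These spaces form a vector subbundle of the trivial bundle of linear forms on $\cH(Z)$. In particular, $\Lambda$ commutes with flat limits.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Z'\in\cH(Z)$. By Borel's fixed point theorem, the closure of $B\cdot Z'$ contains a $B$-stable subscheme $Z''$. The components of $Z''$ are Schubert varieties and its class is $[Z]$, so $Z^\flat\subseteq Z''$. By Theorem~\ref{thm:Brion}, these two schemes have the same Hilbert polynomial, so they are equal. Thus $Z^\flat$ lies in the closure of every $G$-orbit of $\cH(Z)$. Consequently:
\begin{equation}\label{eqn:open}
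\text{a $G$-stable open subset of $\cH(Z)$ that contains $Z^\flat$ is all of $\cH(Z)$.}
\end{equation}
Having a geometrically reduced, equidimensional and Cohen--Macaulay fiber is an open condition in a flat proper family \cite[12.2.1]{EGA}. This proves (I).

For (II), translate the given point to the origin of the big cell. As $G/P$ is cominuscule, a one-parameter subgroup acts on this affine space by dilations. The flat limit of the translate of $Z$ under expanding dilations meets the big cell in the tangent cone. Now apply (I).

For (III), let $\mathcal R$ be the Pl\"ucker coordinate ring and fix $k\ge1$. Since $Z^\flat$ is a reduced union of Schubert varieties, $H^i(\mathcal I_{Z^\flat}(k))=0$ for $i>0$ \cite{Ramanathan}, and its ideal is generated by Pl\"ucker coordinates \cite[Section~5]{BV}. By semicontinuity and (\ref{eqn:open}), the vanishing holds for every $Z'\in\cH(Z)$. By cohomology and base change, the spaces $I(Z')_k\subseteq\mathcal R_k$ therefore form a vector subbundle. Surjectivity of $I(Z')_1\otimes\mathcal R_{k-1}\to I(Z')_k$ is then an open condition, and (\ref{eqn:open}) applies again.
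\end{proof}

\section{The degeneration theorem}

\subsection{The family $\cG_{v,w}$}
A {\bf core} is a pair $(I_0,J_0)$ of subsets of $[n]$ of equal size with $\tau(I_0)\cap J_0=\emptyset$. Given a core, put $K=[n]\setminus(I_0\cup\tau^{-1}(J_0))$ and
\[D_S=\pm[\,I_0\cup S\mid J_0\cup\tau(S)\,]\qquad(S\subseteq K).\]
The sign is fixed by listing $I_0$ and $J_0$ first, in increasing order, and then the rows $i\in S$ and the columns $\tau(i)$ in matching order. Each minor $[I|J]$ arises from exactly one core and one $S$, namely $S=I\cap\tau^{-1}(J)$. Let
\[\cF_{I_0,J_0}=\{S\subseteq K: D_S\text{ vanishes on }\oX_\sigma\}.\]
Lemma~\ref{lemma:vanish} describes this family by inequalities.

Order the subsets $R\subseteq K$ by size, breaking ties by $\sum_{i\in R}2^i$. For a family $\cF$ of subsets of $K$, the {\bf inclusion matrix} has rows $S\in\cF$ and columns $R\subseteq K$, with entry $1$ if $R\subseteq S$ and $0$ otherwise. Let $\Sm(\cF)$ be the set of $R$ whose column is not in the $\kk$-span of the earlier columns. Equivalently, regard $\cF$ as a set of $0/1$ points in $\kk^K$. Then the $x^R=\prod_{i\in R}x_i$ with $R\in\Sm(\cF)$ are the standard monomials of its ideal, for the graded lexicographic order with $x_1<\dots<x_n$. In particular $|\Sm(\cF)|=|\cF|$. Define
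\[\cG_{v,w}=\bigcup_{\text{cores }(I_0,J_0)}\{D_R:R\in\Sm(\cF_{I_0,J_0})\},\]
a family of minors taken up to sign.

\subsection{Compression and the main theorem}
Let $\cG$ be a family of minors and $i\ne i'$. The {\bf row compression} from $i'$ to $i$ takes each $[I|J]\in\cG$ with $i'\in I$ and $i\notin I$, and replaces $i'$ by $i$, unless the resulting minor is already in $\cG$. Column compressions are defined likewise. A family is {\bf compressed} if it is fixed by all row and column compressions with $i<i'$. Each such compression that changes the family lowers the sum of all its indices, so any family can be brought to a compressed one. Finally, put
\[\Theta(\cG)=\{\theta\in S_\infty:\ \ell(\theta)=\ell(\sigma),\text{ and every minor in $\cG$ vanishes on }\oX_\theta\}.\]
Membership is again decided by Lemma~\ref{lemma:vanish}.

\begin{theorem}\label{thm:main}
Let $w$ be multiplicity-free and $v\le w$. Let $\cG'$ be any compressed family obtained from $\cG_{v,w}$ by compressions and by permutations of rows and of columns, and put $\Theta=\Theta(\cG')$.
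\begin{itemize}
\item[(I)] The ring $\mathrm{gr}\,\mathcal O_{e_v,X_w}$ is reduced and Cohen--Macaulay.
\item[(II)] The ideal of $\mathcal C_{v,w}$ is generated by the lowest degree forms of the polynomials $f(\dot\tau+{\bf z})$, where $f$ runs over the $\kk$-linear combinations of the minors that vanish on $\oX_\sigma$.
\item[(III)] After a substitution ${\bf z}\mapsto g_1{\bf z}g_2$ with suitable $g_1,g_2\in GL_n$, this ideal has a Gr\"obner basis with squarefree initial terms.
\item[(IV)] A finite chain of flat families of cones degenerates $\mathcal C_{v,w}$ to the reduced union $\bigcup_{\theta\in\Theta}\oX_\theta\subseteq M_n$, and then to the Stanley--Reisner scheme of $\Delta_\Theta$. The complex $\Delta_\Theta$ is Cohen--Macaulay over $\kk$.
\item[(V)] We have
\[\mult_{e_v}(X_w)=\sum_{\theta\in\Theta}\#\RP(\theta),\qquad
\sum_{i\ge0}\dim(\mathfrak m_{e_v}^i/\mathfrak m_{e_v}^{i+1})\,t^i=\frac{h(\Delta_\Theta;t)}{(1-t)^{\ell(w)}},\]
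where the $h$-polynomial $h(\Delta_\Theta;t)$ has nonnegative coefficients.
\end{itemize}
\end{theorem}

\begin{example}\label{exa:34512}
Let $w=34512$ and $v=12345$. Then $\sigma=32154$, $\tau=54321$, and $F_{w_0w}=s_{31}+s_{22}+s_{211}$. The minors that vanish on $\oX_\sigma$ are
\[[1|1],\quad[1|2],\quad[2|1],\quad[1i|12],\quad[12|1i]\quad(2\le i\le5),\quad[1234|1234].\]
The core $(\{1\},\{1\})$ has $K=\{2,3,4\}$, and
\[\cF=\{\emptyset,\{2\},\{4\},\{2,3,4\}\},\qquad\Sm(\cF)=\{\emptyset,\{2\},\{3\},\{4\}\}.\]
For every other core, $\cF$ is closed under taking subsets, so $\Sm(\cF)=\cF$. Thus $\cG_{v,w}$ is the list above with $[1234|1234]$ replaced by $[13|13]$. It is already compressed, and it generates $\langle z_{11},z_{12},z_{21},z_{13}z_{31}\rangle$, which here is the ideal of $\mathcal C_{v,w}$ itself. We get $\Theta=\{4213,3241\}$, and the multiplicity is $1+1=2$.\qed
\end{example}

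\section{A closed formula for nearly covexillary permutations}

\subsection{Clashes}
A {\bf clash} is a pair of boxes $\ee=(a,b)$ and $\ff=(a',b')$ of $\Ess(\sigma)$ with $a<a'$ and $b<b'$. The permutation $w$ is covexillary exactly when there are no clashes \cite{Fulton}. Call $w$ {\bf nearly covexillary} if each essential box belongs to at most one clash. No bound is placed on the number of clashes, on their sizes or on their ranks.

\begin{proposition}\label{prop:mf}
Nearly covexillary permutations are multiplicity-free.
\end{proposition}

The number of covexillary permutations in $S_n$ is $9^{n+o(n)}$ \cite{West,Regev}.

\begin{proposition}\label{prop:count}
For large $n$, more than $9.2^n$ permutations in $S_n$ are nearly covexillary.
\end{proposition}

\subsection{The set $\Theta_{v,w}$}
For $\ee=(a,b)$, define
\[A_\ee=\{i\le a:\tau(i)>b\},\qquad C_\ee=\{j\le b:\tau^{-1}(j)>a\},\]
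\[\hat\ee=(|A_\ee|,|C_\ee|),\qquad \hat r_\ee=r_\sigma(\ee)-r_\tau(\ee).\]
So $\hat\ee$ is the box $\ee$ moved $r_\tau(\ee)$ steps diagonally toward the origin, as in \cite[Section~5.1]{LY}. To a clash $\ee=(a,b)$, $\ff=(a',b')$ we attach the set
\[M=\{i:a<i\le a',\ b<\tau(i)\le b'\}\]
of {\bf middle indices}, together with
\begin{align*}
p&=(|A_\ee\cup A_\ff|,\ |C_\ee\cap C_\ff|),& \alpha&=\min(|A_\ee\setminus A_\ff|,\ |A_\ff\setminus A_\ee|),\\
q&=(|A_\ee\cap A_\ff|,\ |C_\ee\cup C_\ff|),& \beta&=\min(|C_\ee\setminus C_\ff|,\ |C_\ff\setminus C_\ee|).
\end{align*}

\begin{definition}\label{def:Theta}
Let $\Theta_{v,w}$ be the set of $\theta\in S_\infty$ of length $\binom n2-\ell(w)$ such that
\begin{equation}\label{eqn:T0}
r_\theta(\hat\ee)\le\hat r_\ee\qquad\text{for all }\ee\in\Ess(\sigma),
\end{equation}
and such that, for every clash $(\ee,\ff)$,
\begin{align}
r_\theta(p+(k,0))+r_\theta(q+(0,k))&\le\hat r_\ee+\hat r_\ff+k&&(0\le k\le|M|),\label{eqn:T1}\\
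r_\theta(p-(k,0))+r_\theta(q+(k,0))&\le\hat r_\ee+\hat r_\ff&&(0\le k<\alpha),\label{eqn:T2}\\
r_\theta(p+(-\alpha,k))+r_\theta(q+(\alpha,-k))&\le\hat r_\ee+\hat r_\ff&&(0\le k<\beta).\label{eqn:T3}
\end{align}
\end{definition}

\begin{theorem}\label{thm:closed}
Let $w$ be nearly covexillary and $v\le w$. Then Theorem~\ref{thm:main} holds with $\Theta=\Theta_{v,w}$. In particular,
\[\mult_{e_v}(X_w)=\sum_{\theta\in\Theta_{v,w}}\#\RP(\theta),\]
and the Hilbert series of $\mathcal O_{e_v,X_w}$ does not depend on $\kk$.
\end{theorem}

\begin{remark}
If $w$ is covexillary, only (\ref{eqn:T0}) remains. These are the essential rank conditions of the permutation constructed in \cite[Section~5.1]{LY}, so in our conventions $\Theta_{v,w}$ consists of that permutation alone. The multiplicity is the degree of its matrix Schubert variety, which \cite{LY} counts by flagged tableaux. The complex $\Delta_\Theta$ is a subword complex, hence a shellable ball or sphere \cite{KM:subword}.
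\end{remark}

\begin{example}
Let $w=86573241$ and $v=12345678$, so that $\sigma=14237568$. The essential set is the clash $\ee=(2,3)$, $\ff=(5,6)$. Here
\[\hat\ee=\hat\ff=p=q=(2,3),\qquad\hat r_\ee=\hat r_\ff=1,\qquad|M|=3,\qquad\alpha=\beta=0.\]
We seek the $\theta$ of length $4$ with
\[r_\theta(2,3)\le1,\qquad r_\theta(3,3)+r_\theta(2,4)\le3,\qquad r_\theta(4,3)+r_\theta(2,5)\le4.\]
They are $162345$, $15243$ and $14523$, with $5$, $11$ and $6$ reduced pipe dreams. Hence $\mult_{e_v}(X_w)=22$.\qed
\end{example}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:KLS}, $Z_\sigma$ is multiplicity-free. Put $\cH=\cH(Z_\sigma)$. For $Z'\in\cH$ we view $\Lambda(Z')$ as a space of linear combinations of minors. By Theorem~\ref{thm:limits}(III), it generates the ideal of $Z'\cap M_n$. Translations, dilations, and row and column operations on $M_n$ are all induced by elements of $GL_{2n}$, so they preserve $\cH$.

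\smallskip\noindent\emph{Step 1: the tangent cone.}
Let $Z^{(1)}\in\cH$ be the flat limit of $t^{-1}(Z_\sigma-\dot\tau)$ as $t\to0$. Then $Z^{(1)}\cap M_n=\mathcal C_{v,w}$, so (I) follows from Theorem~\ref{thm:limits}(I). The space $\Lambda(Z_\sigma)$ is stable under rescaling rows and columns, and distinct minors have distinct weights. It is therefore spanned by the minors that vanish on $\oX_\sigma$. By Theorem~\ref{thm:limits}(III),
\[\Lambda(Z^{(1)})=\lim_{t\to0}\{f(\dot\tau+t{\bf z}):f\in\Lambda(Z_\sigma)\}.\]
This limit is the span of the lowest degree forms in (II), which proves (II).

\smallskip\noindent\emph{Step 2: a limit defined by minors.}
Let $Z^{(2)}\in\cH$ be the limit of $Z^{(1)}$ obtained by substituting $t^{2^i}z_{ij}$ for $z_{ij}$ in its equations and letting $t\to0$. We claim that $\cG_{v,w}$ spans $\Lambda(Z^{(2)})$.

Fix a core. On the rows and columns of $D_S$, the matrix $\dot\tau$ is the direct sum of a zero block and an identity block indexed by $S$. Hence
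\[D_S(\dot\tau+{\bf z})=\sum_{R\subseteq S}D_R({\bf z}).\]
So the translate of $\Lambda(Z_\sigma)$ is a direct sum over cores, and in the basis $\{D_R\}$ each summand is the row space of the inclusion matrix of $\cF_{I_0,J_0}$. The first limit retains the terms with least $|R|$. Among those, the second retains the term with least $\sum_{i\in R}2^i$. The result is spanned by the $D_R$ indexed by the pivot columns of a row echelon form, that is, by $R\in\Sm(\cF_{I_0,J_0})$. This proves the claim.

\smallskip\noindent\emph{Step 3: compressions.}
Suppose that $Z'\in\cH$ and that a family $\cG$ of minors spans $\Lambda(Z')$. Substitute $z_{i'j}+t^{-1}z_{ij}$ for $z_{i'j}$, for all $j$. If $i'\in I$ and $i\notin I$, then $[I|J]$ becomes
\[[I|J]\pm t^{-1}[(I\setminus\{i'\})\cup\{i\}\,|\,J].\]
All other minors are fixed. As $t\to0$, the span of $\cG$ therefore tends to the span of its compression from $i'$ to $i$. Columns are handled in the same way. We thus reach $Z^{(3)}\in\cH$ with $\Lambda(Z^{(3)})$ spanned by $\cG'$.

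\smallskip\noindent\emph{Step 4: the simplicial complex.}
As $\cG'$ is compressed, its span is $\cB$-stable. So $Y=Z^{(3)}\cap M_n$ is $\cB$-stable. By Theorem~\ref{thm:limits}(I), it is reduced and Cohen--Macaulay of pure codimension $\ell(\sigma)$. Its components are thus the matrix Schubert varieties of that codimension on which $\cG'$ vanishes. Enlarging the matrices only multiplies $Y$ by an affine space, so every $\theta\in\Theta$ has $\Ess(\theta)\subseteq[n]^2$. Hence $Y=\bigcup_{\theta\in\Theta}\oX_\theta$.

By Lemma~\ref{lemma:union}, $Y$ has a Gr\"obner degeneration to the Stanley--Reisner scheme of $\Delta_\Theta$. By a theorem of A.~Conca and M.~Varbaro \cite{CV}, if a homogeneous ideal has a squarefree initial ideal, then the two quotient rings have the same depth. So $\Delta_\Theta$ is Cohen--Macaulay. On $M_n$, the limits in Steps~2--4 are flat families of cones. This proves (IV).

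Such families preserve Hilbert functions. The face ring of $\Delta_\Theta$ has dimension $n^2-\ell(\sigma)=\binom{n+1}2+\ell(w)$, and its degree is the number of facets. Its $h$-vector is nonnegative because it is Cohen--Macaulay. Removing the affine factor from (\ref{eqn:cone}) gives (V).

\smallskip\noindent\emph{Step 5: a single Gr\"obner degeneration.}
Let $\xi$ span the top exterior power of $\Lambda(Z^{(1)})$, and let $W$ be the $GL_n\times GL_n$-module it generates. Choose a cocharacter of the diagonal torus that is positive on the roots of $\cB$ and separates the weights of $W$. Let $\lambda$ be the weight of $W$ on which it is largest. Some translate $g\xi$ has a nonzero component of weight $\lambda$, and this component spans a $\cB$-stable line. So the corresponding limit of $gZ^{(1)}$ is a $\cB$-stable member of $\cH$. In other words, a weight degeneration of $g\,\mathcal C_{v,w}$ is a reduced equidimensional union of matrix Schubert varieties. Refining the weight by the term order of Lemma~\ref{lemma:union} proves (III).\qed

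\subsection{Proof of Proposition~\ref{prop:mf}}
By Theorem~\ref{thm:KLS}, it suffices to show that $Z_\sigma$ is multiplicity-free over $\mathbb C$. Let $\Sigma\subseteq\Gr(n,2n)$ be the set of $U$ with $\dim(U\cap V_\ee)\ge b-r_\sigma(\ee)$ for all $\ee=(a,b)\in\Ess(\sigma)$. Since $\Sigma\cap M_n=\oX_\sigma$, the variety $Z_\sigma$ is a component of $\Sigma$.

For essential boxes, $V_\ee$ and $V_\ff$ are nested unless the boxes clash. If they do clash, the subspace of any third essential box is nested with both, so it lies in $V_\ee\cap V_\ff$ or contains $V_\ee+V_\ff$. The two boxes of another clash fall on the same side, since their subspaces are not nested. Hence the $V_\ee$ for boxes in no clash, together with $V_\ee\cap V_\ff$ and $V_\ee+V_\ff$ for the clashes, form a partial flag. The two subspaces coming from a clash are consecutive in it.

Let $P$ be the stabilizer of this flag, $L$ a Levi factor, and $W_k$ the successive quotients. Let $O$ be the $P$-orbit containing a dense subset of $Z_\sigma$. Taking associated graded subspaces gives an affine space bundle
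\[\phi:O\to O_0=\prod_k\Gr(n_k,W_k),\]
and we identify $O_0$ with the fixed locus in $O$ of the center of $L$. Then $\Sigma\cap O=\phi^{-1}(Y)$ for a product $Y=\prod Y_k$. If $W_k$ does not come from a clash, $Y_k$ is the whole Grassmannian. Otherwise $W_k=W'\oplus W''$, where $W',W''$ are the images of $V_\ee,V_\ff$, and $Y_k$ is given by lower bounds for $\dim(U\cap W')$ and $\dim(U\cap W'')$. So $Y_k$ is a Richardson variety, and its class is a product of two Schubert classes of rectangular shape. Such products are multiplicity-free \cite{Stembridge}. Thus $Y$ is irreducible and multiplicity-free, and $Z_\sigma$ is the closure of $\phi^{-1}(Y)$.

Choose opposite Borel subgroups $B\subseteq P$ and $B_-$ of $GL_{2n}$ with $B\cap B_-\subseteq L$. By Kleiman transversality, each Schubert coefficient of $[Z_\sigma]$ is the size of a finite set $\phi^{-1}(Y)\cap g\Omega$, where $\Omega$ is a $B_-$-orbit and $g$ is general. Now $PB_-$ is dense, and the unipotent radical of $P$ preserves $\phi^{-1}(Y)$. So we may take $g$ general in $L$. The center of $L$ is connected and preserves the finite set, which therefore lies in $O_0$ and equals $Y\cap g(\Omega\cap O_0)$. Since $\Omega\cap O_0$ is empty or an opposite Schubert cell of $O_0$, its size is zero or a Schubert coefficient of $[Y]$. So it is at most $1$.\qed

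\subsection{Standard monomials}
To compute $\cG_{v,w}$ we use two known facts about $\Sm$. We include their short proofs.

\begin{lemma}\label{lemma:dual}
Let $\cF^c$ consist of the subsets of $K$ not in $\cF$. Then $R\notin\Sm(\cF)$ if and only if $K\setminus R\in\Sm(\cF^c)$.
\end{lemma}
\begin{proof}
Suppose $R\notin\Sm(\cF)$ and $K\setminus R\notin\Sm(\cF^c)$. Multiplying two polynomials that witness this gives a polynomial with leading monomial $x^K$ that vanishes on all of $\{0,1\}^K$. This is impossible. The converse follows because $|\Sm(\cF)|+|\Sm(\cF^c)|=2^{|K|}$.
\end{proof}

\begin{lemma}[\cite{HR,FHR}]\label{lemma:layers}
Let $E\subseteq[n]$ have $m$ elements, let $l,u\in\mathbb Z$, and let $\mathcal L=\{S\subseteq E:l\le|S|\le u\}$. Over any field, $Q\in\Sm(\mathcal L)$ if and only if
\[|Q|\le u,\qquad|Q|\le m-l,\qquad 2|Q\cap E'|-|E'|\le u-l\]
for every final segment $E'$ of $E$, including the empty one.
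\end{lemma}
\begin{proof}
If $u<l$, both sides describe the empty family. Assume $u\ge l$. If $|Q|>u$, then $x^Q$ vanishes on $\mathcal L$. If $|Q|>m-l$, then $\prod_{i\in Q}(1-x_i)$ does. If the third condition fails, take a shortest $E'$ for which it fails, and put $k=|Q\cap E'|$. Then $|E'\setminus Q|=k-(u-l)-1$. With $H=E\setminus(E'\setminus Q)$, every $S\in\mathcal L$ satisfies $u-k+1\le|S\cap H|\le u$. Write $e_j$ for the elementary symmetric polynomials. By Vandermonde's identity,
\[\sum_{j=0}^k\binom{k-u-1}{k-j}e_j(x_i:i\in H)\]
takes the value $\binom{|S\cap H|-(u-k+1)}{k}=0$ at $S$. It has integer coefficients and leading term $x^{Q\cap E'}$. So the conditions are necessary.

It remains to see that the number $N(m;l,u)$ of sets $Q$ satisfying them is $|\mathcal L|$. This is clear if $m=0$ or $u<l$. Otherwise, sorting the sets $Q$ by whether they contain $\max E$ gives
\[N(m;l,u)=N(m-1;l-1,u)+N(m-1;l,u-1).\]
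By Pascal's rule, $|\mathcal L|=\sum_{j=l}^u\binom mj$ satisfies the same recurrence.
\end{proof}

\begin{proposition}\label{prop:G}
Let $w$ be nearly covexillary. A minor $[I|J]$ lies outside $\cG_{v,w}$ if and only if
\begin{equation}\label{eqn:G0}
\rho_{A_\ee,C_\ee}(I,J)\le\hat r_\ee\qquad\text{for all }\ee\in\Ess(\sigma),
\end{equation}
and, for every clash $(\ee,\ff)$ and $0\le k\le|M|$,
\begin{equation}\label{eqn:G1}
\rho_{A_\ee\cup A_\ff\cup M^k,\ C_\ee\cap C_\ff}(I,J)+\rho_{A_\ee\cap A_\ff,\ C_\ee\cup C_\ff\cup\tau(M^k)}(I,J)\le\hat r_\ee+\hat r_\ff+k.
\end{equation}
Here $M^k$ consists of the $k$ smallest middle indices of the clash.
\end{proposition}
\begin{proof}
Fix a core $(I_0,J_0)$ and write $\cF=\cF_{I_0,J_0}$. For $\ee=(a,b)\in\Ess(\sigma)$, put
\[\In_\ee=\{i\le a:\tau(i)\le b\},\qquad\Out_\ee=\{i>a:\tau(i)>b\},\qquad N_\ee=\In_\ee\cup\Out_\ee,\]
and $\kappa_\ee=r_\sigma(\ee)-\rho_\ee(I_0,J_0)+|K\cap\Out_\ee|$. We have
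\[\rho_\ee(D_S)=\rho_\ee(I_0,J_0)+|S\cap\In_\ee|-|S\cap\Out_\ee|.\]
So by Lemma~\ref{lemma:vanish}, $S\in\cF^c$ if and only if
\begin{equation}\label{eqn:Fc}
|S\cap\In_\ee|+|(K\setminus S)\cap\Out_\ee|\le\kappa_\ee\qquad\text{for all }\ee\in\Ess(\sigma).
\end{equation}
Next, $A_\ee=[a]\setminus\In_\ee$ and $C_\ee=[b]\setminus\tau(\In_\ee)$, whence
\[\rho_{A_\ee,C_\ee}(D_R)=\rho_\ee(I_0,J_0)-|\In_\ee\setminus K|-|R\cap N_\ee|.\]
As $r_\tau(\ee)=|\In_\ee|$, the slack in (\ref{eqn:G0}) at $D_R$ is
\begin{equation}\label{eqn:slack}
s_\ee:=\hat r_\ee-\rho_{A_\ee,C_\ee}(D_R)=\kappa_\ee-|Q\cap N_\ee|,\qquad\text{where }Q=K\setminus R.
\end{equation}

An index lies in $\Out_\ee\cap\In_\ff$ exactly when $(\ee,\ff)$ is a clash having it as a middle index. Since $w$ is nearly covexillary, such an index then occurs in (\ref{eqn:Fc}) only for $\ee$ and $\ff$. Let $K_0$ be the set of indices in $K$ that are middle for no clash. Replace $x_i$ by $1-x_i$ for each $i\in K_0$ that lies in some $\Out_\ee$. This changes no leading monomial, so it does not change $\Sm(\cF^c)$.

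After this replacement, the members $S$ of $\cF^c$ with $S\cap K_0=S_0$ are described as follows. Each $\ee$ in no clash requires $|S_0\cap N_\ee|\le\kappa_\ee$. Each clash $(\ee,\ff)$ requires $l\le|S\cap E|\le u$, where
\[E=K\cap M,\qquad |E|-l=\kappa_\ee-|S_0\cap N_\ee|,\qquad u=\kappa_\ff-|S_0\cap N_\ff|.\]
So the fiber over $S_0$ is empty or a product of families as in Lemma~\ref{lemma:layers}, and it shrinks as $S_0$ grows. Thus if a polynomial $f$ in the middle variables vanishes on this fiber, then $x^{S_0}f$ vanishes on all of $\cF^c$. It follows that any $Q\in\Sm(\cF^c)$ with $Q\cap K_0=S_0$ satisfies the requirements of the boxes in no clash, and that each $Q\cap E$ satisfies the conditions of Lemma~\ref{lemma:layers}. For each $S_0$, the number of sets $Q$ with these properties is the size of the fiber. So they characterize $\Sm(\cF^c)$.

By (\ref{eqn:slack}), a box in no clash imposes $s_\ee\ge0$. For a clash we have $s_\ee=|E|-l-|Q\cap E|$ and $s_\ff=u-|Q\cap E|$. The conditions of Lemma~\ref{lemma:layers} therefore become $s_\ee\ge0$, $s_\ff\ge0$ and
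\[s_\ee+s_\ff\ge|R\cap M^k|-|Q\cap M^k|\qquad(0\le k\le|M|),\]
on taking $E'=E\setminus M^k$. For $D_R=\pm[I|J]$, the right side equals $|I\cap M^k|+|J\cap\tau(M^k)|-k$. Since $M$ is disjoint from $A_\ee\cup A_\ff$, and $\tau(M)$ from $C_\ee\cup C_\ff$, the last inequality is (\ref{eqn:G1}). Lemma~\ref{lemma:dual} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
By Proposition~\ref{prop:mf}, Theorem~\ref{thm:main} applies. We construct a compressed $\cG'$ with $\Theta(\cG')=\Theta_{v,w}$. Say that a minor \emph{survives} if it is not in the current family. At each stage the survivors will be described by a system of inequalities, starting with (\ref{eqn:G0}) and (\ref{eqn:G1}). Each clash $(\ee,\ff)$ has two \emph{active} inequalities
\begin{equation}\label{eqn:active}
\rho_{A,C}\le\hat r_\ee,\qquad\rho_{A',C'}\le\hat r_\ff,
\end{equation}
which initially are its two instances of (\ref{eqn:G0}). We maintain the following property for each clash.
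\begin{itemize}
\item[$(*)$] Each row set in any other inequality contains $A\cup A'$ or lies in $A\cap A'$. The same holds for column sets, with $C$ and $C'$.
\end{itemize}
To check $(*)$ at the start, note that $V_x\subseteq V_y$ implies $A_x\supseteq A_y$ and $C_x\subseteq C_y$. All row sets attached to a clash $(a,b),(a',b')$ lie between
\[A_{(a,b')}=A_\ee\cap A_\ff\qquad\text{and}\qquad A_{(a',b)}=A_\ee\cup A_\ff\cup M,\]
and likewise for columns. Here $V_{(a,b')}=V_\ee+V_\ff$ and $V_{(a',b)}=V_\ee\cap V_\ff$. So $(*)$ follows from the nesting found in Section~6.2, and from the form of (\ref{eqn:G1}).

Suppose $i\in A\setminus A'$ and $i'\in A'\setminus A$, and compress rows from $i'$ to $i$. We claim that the new system is obtained by replacing $i'$ with $i$ in $A'$, and appending the sum of the old inequalities (\ref{eqn:active}), namely
\begin{equation}\label{eqn:append}
\rho_{A\cup A',\,C\cap C'}+\rho_{A\cap A',\,C\cup C'}\le\hat r_\ee+\hat r_\ff.
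\end{equation}
Nothing changes for minors that use both or neither of the two rows. The other minors come in pairs $D,D'$ exchanged by $i\leftrightarrow i'$, where $D$ uses row $i$. By $(*)$, the inequalities other than (\ref{eqn:active}) do not distinguish $D$ from $D'$, so we may assume both satisfy them. The slacks in (\ref{eqn:active}) have the form $(s-1,s')$ for $D$ and $(s,s'-1)$ for $D'$. After compression, $D$ survives exactly when both did, that is, when $s,s'\ge1$. Likewise $D'$ survives exactly when at least one did, that is, when $s,s'\ge0$ and $s+s'\ge1$. In the new system the active slacks are $(s-1,s'-1)$ for $D$ and $(s,s')$ for $D'$, and (\ref{eqn:append}) has slack $s+s'-1$ for both. This proves the claim. The step shrinks $A\cup A'$, enlarges $A\cap A'$, and keeps all sets within the bounds above. So $(*)$ persists.

For each clash, perform $\alpha$ such row steps, and then $\beta$ analogous column steps. Now $A,A'$ are nested, and so are $C,C'$. All the row sets in the system then form a chain, as do all the column sets. Permute rows and columns to make them initial segments of $[n]$, and call the resulting family $\cG'$. Lowering an index of a minor cannot decrease any $\rho_{(a,b)}$, so $\cG'$ is compressed. Keeping track of the sizes of the sets, we see that its survivors are given by (\ref{eqn:T0})--(\ref{eqn:T3}) with each $r_\theta(x)$ replaced by $\rho_x(I,J)$. Indeed, (\ref{eqn:T1}) comes from (\ref{eqn:G1}), (\ref{eqn:T2}) from the row steps, and (\ref{eqn:T3}) from the column steps.

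A permutation $\theta$ of length $\ell(\sigma)$ lies in $\Theta(\cG')$ if and only if every minor not vanishing on $\oX_\theta$ survives. Such a minor has $\rho_x\le r_\theta(x)$ for all $x$, by Lemma~\ref{lemma:vanish}. Hence $\Theta_{v,w}\subseteq\Theta(\cG')$. Conversely, each inequality involves boxes $x=(x_1,x_2)$ and $y=(y_1,y_2)$ with $x_1\ge y_1$ and $x_2\le y_2$, where $x=y$ for (\ref{eqn:T0}). Let $I$ be the set of $i$ such that $(i,\theta(i))$ is coordinatewise at most $x$ or at most $y$. The minor $[I|\theta(I)]$ is nonzero at $\dot\theta$, and it has $\rho_x=r_\theta(x)$ and $\rho_y=r_\theta(y)$. Hence $\Theta(\cG')\subseteq\Theta_{v,w}$.\qed

\subsection{Proof of Proposition~\ref{prop:count}}
Consider $\sigma\in S_n$ and a lattice path $\gamma$ from $(n,0)$ to $(0,n)$. Label a step $(a,b)\to(a-1,b)$ by row $a$, and a step $(a,b)\to(a,b+1)$ by column $b+1$. Call the cell $(i,j)$ \emph{inner} if column $j$ precedes row $i$ along $\gamma$, and \emph{outer} otherwise. Join row $i$ to column $\sigma(i)$ by an arc, which is inner or outer according to the cell $(i,\sigma(i))$.

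Mark the cells $(i,j)$ with $\sigma(i)<j$ and $\sigma^{-1}(j)<i$. Two inner arcs cross if and only if some inner cell is marked. Also, $(a,b)$ is essential if and only if $(a+1,b+1)$ is marked while $(a,b+1)$ and $(a+1,b)$ are not. So the inner arcs are noncrossing exactly when no essential box lies strictly on the origin's side of $\gamma$. Rotation by $180^\circ$ gives the corresponding statement for outer arcs.

Start with $\sigma\in S_m$ that has no clashes and fixes $1$ and $m$. There are $9^{m+o(m)}$ of these. For each, fix a path through $(m-1,1)$, $(1,m-1)$ and all essential boxes. Each of its $2m-3$ vertices from $(m-1,1)$ to $(1,m-1)$ lies under an inner and an outer arc. Choose $k$ of these vertices. At each, insert a $2\times2$ square, with rows $R_1,R_2$ and columns $C_1,C_2$ in the order of traversal. Cut the innermost inner arc over the vertex into one arc ending at $R_2$ and one starting at $C_1$. Cut the innermost outer arc into one ending at $C_2$ and one starting at $R_1$. This defines a permutation in $S_{m+2k}$.

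Its inner arcs are noncrossing along the path that takes the rows first in each square. Its outer arcs are noncrossing along the path that takes the columns first. So all essential boxes lie weakly between these two paths. None lies on a midline of a square, since the new permutation and its inverse have ascents there. The cell $(R_2,C_1)$ is marked, and its two neighbors toward the origin are inner for the first path, hence unmarked. So the corner of the square nearest the origin is essential, and by symmetry so is the opposite corner. These $k$ pairs are thus the only clashes. They locate the squares, so $\sigma$ and the chosen vertices can be recovered.

We obtain $9^{m+o(m)}\binom{2m-3}{k}$ nearly covexillary permutations in $S_{m+2k}$. Take $k=\lfloor n/42\rfloor$ and $m=n-2k$. Since $80^{80}/79^{79}>216$, the exponential growth rate is at least $9\,(216/81)^{1/42}>9.2$.\qed

\section{Problems and final remarks}

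Theorem~\ref{thm:main}(III) allows a change of coordinates, whereas \cite[Conjecture~8.1]{LY} asks for a reduced and equidimensional initial scheme in the given ones. A different compactification supplies this for some permutations, in the manner of \cite{CS,CDG}.

\begin{proposition}
If all coefficients of the Schubert polynomial $\mathfrak S_\sigma$ are $0$ or $1$, then every initial ideal of $T_{v,w}$ is squarefree with Cohen--Macaulay quotient. Thus \cite[Conjecture~8.1]{LY} holds for $w$, with any shuffling.
\end{proposition}
\begin{proof}
Compactify each row of $M_n$ to $\mathbb P^n$. The closure $Z$ of $\oX_\sigma$ in $(\mathbb P^n)^n$ has class $\mathfrak S_\sigma$ \cite[Theorem~A]{KM}, so it is multiplicity-free. The group $(GL_{n+1})^n$ induces all translations of $M_n$ and all rescalings of individual entries. So every initial scheme of $\mathcal C_{v,w}$ is open in a member of $\cH(Z)$, and Theorem~\ref{thm:limits}(I) applies. The last assertion follows from \cite[Theorem~3.1(II)]{LY}.
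\end{proof}

The set $\Theta$ in Theorem~\ref{thm:main} can depend on $\kk$ only through the ranks of submatrices of the inclusion matrices. We have removed this dependence only in the nearly covexillary case.

\begin{problem}
Describe $\cG_{v,w}$ without linear algebra for all multiplicity-free $w$. Is it independent of characteristic?
\end{problem}

\begin{problem}
Is $\Delta_{\Theta_{v,w}}$ shellable for every nearly covexillary $w$?
\end{problem}

\end{document}
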